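# Stripe order and an unbounded sequence of magnetization plateaus in the Shastry-Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 Shastry-Sutherland model is studied between one third and one half of its saturation magnetization. For every $k\ge1$ we prove that the magnetization curve has a plateau at $M/M_S=(k+1)/(2k+3)=2/5,\,3/7,\,4/9,\dots$ once the frustrating coupling $\alpha$ exceeds a value $\alpha_k$. The ground states have diagonal stripe order of period $2k+3$. The plateau widths decrease as $\alpha^{-(2k+1)}$, with coefficients obtained in closed form. The plateaus are caused by a repulsion between domain walls, transmitted by cascades of correlated hops. The results hold for the full Heisenberg Hamiltonian in the thermodynamic limit.

## I. Introduction

The spin-1/2 model of Shastry and Sutherland [1],

$$H=\sum_{\langle{\bf x},{\bf y}\rangle}{\bf S}({\bf x})\cdot{\bf S}({\bf y})+\alpha\sum_{\langle\langle{\bf x},{\bf y}\rangle\rangle}{\bf S}({\bf x})\cdot{\bf S}({\bf y}),\tag{1.1}$$

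couples nearest neighbors on a square lattice of $N$ sites, and also the spins on $N/2$ diagonals of alternating direction ("dimers"). Two facts explain its prominence.

(1) For large $\alpha$ its zero-field ground state is exactly the product of dimer singlets.

(2) It describes SrCu$_2$(BO$_3$)$_2$, whose magnetization $M=S^z/N$ has plateaus at several fractions of the saturation value $M_S=1/2$ [2,3].

Fledderjohann and Mütter [4] studied the magnetic order at $M=1/4,1/6,1/8$ by comparing monomer-dimer trial states, and looked for plateaus on clusters of 16 and 24 sites. For large $\alpha$ their best states are products of singlets and triplets on the dimers. All such products without adjacent triplets have an energy linear in $M$. This ansatz therefore cannot select an order or detect a plateau in the interval $1/6<M<1/4$.

Strong coupling expansions [5–7] give stripes at $M/M_S=1/3$ and a checkerboard at $1/2$. Higher orders [8] and tensor networks [9] predict further plateaus below $1/3$. Less is known between $1/3$ and $1/2$. Momoi and Totsuka [5] found a supersolid there, and the solvable variant with Ising couplings between dimers has a single jump [10]. A $2/5$ plateau was proposed in Ref. [11] and was not seen in Ref. [12]. Matsuda et al. [3] found it numerically for $1/\alpha\lesssim0.625$, together with a domain-wall phase.

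In this paper we prove the following. Let

$$\pi_\lambda=\left(\frac{\lambda!}{(2\lambda)!}\right)^2,\qquad w_g=\frac12\sum_{\lambda=0}^{g+1}\pi_\lambda\,\pi_{g+1-\lambda}.\tag{1.2}$$

**Theorem.** *For each integer $k\ge1$ there is an $\alpha_k$ such that, for $\alpha>\alpha_k$, the Hamiltonian $H-BS^z$ has the following properties at zero temperature in the thermodynamic limit.*

*(i) $M(B)$ has a plateau at $M_k=\dfrac{k+1}{2k+3}\,M_S$.*

*(ii) Its critical fields $B_L$ and $B_U$ both equal $\alpha+\frac1{2\alpha}+\frac{13}{4\alpha^2}+O(\alpha^{-3})$, and*

$$B_U-B_L=\frac{(2k+3)\,w_{k-1}}{\alpha^{2k+1}}\,\bigl[1+O(1/\alpha)\bigr].\tag{1.3}$$

*(iii) On the plateau, except possibly for a fraction $O(1/\alpha)$ at each end, every periodic ground state is a mixture of $2(2k+3)$ symmetry-related states. In one of them the magnetization of a dimer is $1+O(1/\alpha)$ on the diagonals $0,2,\dots,2k \pmod{2k+3}$ of the dimer lattice, and $O(1/\alpha)$ on the others.*

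To our knowledge the $2/5$ plateau had not been proved, and the plateaus with $k\ge2$ had not been predicted.

Several ingredients come from earlier work. Our successive restrictions to low-energy subspaces follow Fukumoto [7], in the local unitary form of Datta et al. [13]. Deriving a sequence of phases from the leading interaction between walls is the method of Fisher and Selke [14], applied to quantum fluctuations in Ref. [15]. The final convergence argument adapts the iteration of Refs. [16]. The main new step is the calculation of the wall interaction at every distance.

Section II introduces the stripe configurations, and Sec. III isolates them by a unitary transformation. Section IV computes the wall interaction. Section V completes the proof, and Sec. VI discusses its scope.

## II. Stripe configurations and their defects

The dimers form a square lattice with sites $d=(d_1,d_2)$. We call $d_1+d_2$ the *level* of $d$. The axis of the dimer is ${\bf a}={\bf e}_1$ on odd levels and ${\bf a}={\bf e}_2$ on even levels, and ${\bf l}$ denotes the other unit vector. The sites $d\pm{\bf a}$ are the *axial* neighbors of $d$, and $d\pm{\bf l}$ are its *lateral* neighbors. If $d'$ is axial to $d$, then $d$ is lateral to $d'$.

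The spin ${\bf S}_{d,\pm}$ of a dimer couples to both spins of $d\pm{\bf a}$. Put ${\bf T}_d={\bf S}_{d,+}+{\bf S}_{d,-}$, ${\bf D}_d={\bf S}_{d,+}-{\bf S}_{d,-}$, $x=1/\alpha$ and $h=B/\alpha$. Up to a constant, $(H-BS^z)/\alpha$ equals

$$\mathcal H=(1-h)S^z+G_0+xW+xF,\tag{2.1}$$

$$W=\frac12\sum_{\langle d,d'\rangle}{\bf T}_d\cdot{\bf T}_{d'},\qquad F=\frac12\sum_d{\bf D}_d\cdot({\bf T}_{d+{\bf a}}-{\bf T}_{d-{\bf a}}).\tag{2.2}$$

Here $G_0$ assigns the energies $0,0,1,2$ to the dimer states $s,t_+,t_0,t_-$. The operator ${\bf D}_d$ *flips* $d$ between singlet and triplet. Since ${\bf T}$ annihilates a singlet, a flip requires a triplet on an axial neighbor.

The symmetries of $\mathcal H$ include the reflections $d_i\to-d_i$ (with a sign change of some singlets) and the glide $(d_1,d_2)\to(d_2+1,d_1)$. They act transitively on the dimers.

By a ground state we mean a periodic state of minimal energy per site, so boundary terms are irrelevant. The constants $c,C>0$ and all $O$-symbols may depend on $k$, but not on $x$ or the volume.

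A *configuration* assigns one of the four states to each site. We regard $t_+$ as a particle, with operators $b_d$ and $n_d$, and $s$ as an empty site. Let $p_d$ and $q_d$ be the numbers of particles on the axial and lateral neighbors of $d$. There are four types of *defect*:

- type 0: a site in the state $t_0$ or $t_-$;
- type 1: two adjacent particles;
- type 2 ("hole"): an empty site with $p_d=0$;
- type 3 ("corner"): an empty site with $(p_d,q_d)=(1,0)$.

For $j=1,2,3$ let $G_j$ count the defects of type $j$. Configurations without defects of types 0 and 1 are called *hard-core*.

A *stripe configuration* consists of fully occupied parallel diagonals ("stripes") at spacings 2 or 3, with all other sites empty. A spacing 3 is a *wall* between the two checkerboard patterns.

*The configurations without defects are exactly the stripe configurations.* Stripe configurations clearly have no defects. Conversely, take a configuration without defects. If no two adjacent sites are empty, it is a checkerboard. Otherwise let $d$ and $d'=d+{\bf u}$ be empty, with $d$ axial to $d'$.

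Since $d'$ is neither a hole nor a corner, $d'+{\bf u}$ and a lateral neighbor $d'-{\bf v}$ are occupied. Then $d-{\bf v}$ is empty. Since $d$ is not a hole, $d+{\bf v}$ is occupied, and so $d'+{\bf v}$ is empty. The same argument now applies to the pairs $(d-{\bf v},d)$ and $(d',d'+{\bf v})$. Iterating gives two adjacent empty diagonals flanked by two full ones. Such walls cannot cross, and between them occupied and empty sites alternate.

By compactness, a configuration without defects in a large enough neighborhood of a finite set agrees on that set with a stripe configuration.

## III. The strong coupling transformation

### A. Construction

Fix $k$. In Secs. III and IV all series are truncated after order $x^{6k+9}$. The remainder is treated in Sec. V.

An *interaction* is a lattice-symmetric sum of finite-range terms that conserve $S^z$. Let $\mathcal I_j$ be the class of Hermitian interactions whose terms annihilate every configuration that has no defect of type $\le j$ within some fixed distance.

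We proceed in stages $j=0,1,2,3$. At the start of stage $j$ the Hamiltonian has the form

$$\text{const}+(\mu-h)S^z+\sum_{i\le j}x^i(c_iG_i+xI_i)+\sum_{m\ge1}x^{j+m}Y_m.\tag{3.1}$$

Here $c_i>0$, the $I_i$ are series with coefficients in $\mathcal I_i$, $I_j=0$, and the terms of $Y_m$ commute with $G_0,\dots,G_{j-1}$.

For $m=1,2,\dots$ in turn, split each term of $Y_m$ into parts $Y_m^{(\omega)}$ that change $G_j$ by $\omega$, and conjugate with

$$\exp(x^mA),\qquad A=\sum_{\omega\ne0}\frac{Y_m^{(\omega)}}{c_j\,\omega}.\tag{3.2}$$

This removes the parts with $\omega\neq0$ and modifies only the later $Y$'s. The terms of $A$ are local and commute with $G_0,\dots,G_{j-1}$, so the classes $\mathcal I_i$ with $i<j$ are preserved.

The next stage can begin if the remaining $Y_1$ equals $c_{j+1}G_{j+1}$, up to a constant, a multiple of $S^z$ and a member of $\mathcal I_j$. We now check this, with $c_1=c_2=\frac12$ and $c_3=\frac14$. The low-order terms needed are known [5,7].

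### B. First and second order

After stage 0, restrict the Hamiltonian to $G_0=0$ and write it as $(1-h)S^z+\sum_mx^mK_m$. The restriction of $W$ is $K_1=\frac12G_1$.

Let $F_+$ be the part of $F$ that creates a triplet, and let $F_-=F_+^\dagger$. From

$${\bf D}_d\cdot{\bf T}_{d'}|s,t_+\rangle=|t_0,t_+\rangle-|t_+,t_0\rangle\tag{3.3}$$

we obtain $K_2=-F_-F_+$ in the form

$$\begin{aligned}K_2=\sum_d\Big\{&\tfrac12(1-n_d)\big[(1-n_{d+{\bf a}})(1-n_{d-{\bf a}})-1\big]\\&-\tfrac14(n_{d+{\bf a}}-n_{d-{\bf a}})\big[b_d^\dagger(b_{d+{\bf l}}-b_{d-{\bf l}})+\text{h.c.}\big]\\&+\tfrac14n_d\big[b^\dagger_{d+{\bf l}}b_{d-{\bf l}}+\text{h.c.}\big]\Big\}.\end{aligned}\tag{3.4}$$

We call the three lines the *potential*, the *hops* and the *leaps* with center $d$. A hop requires $p_d=1$. Between hard-core configurations only the potential survives, and it equals $\frac12G_2+\frac12S^z+\text{const}$.

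### C. Third order

After stage 1, the third-order term between hard-core configurations is

$$F_-WF_+-K_2K_1^{-1}K_2,\tag{3.5}$$

with the inverse taken on $G_1>0$. Let it act where there are no holes. There an empty site cannot have $(p,q)=(1,2)$, because its empty axial neighbor would be a hole.

Both terms are diagonal. In the first, $F_+$ creates a triplet at a site $d$ with an occupied axial neighbor. That neighbor cannot be flipped by $F_-$, so a hard-core result requires flipping $d$ back.

In the second term a particle hops onto a center $d$ with $(p,q)=(1,1)$. It is then the only particle with an occupied axial neighbor, so it must hop off again. It can move on to the opposite lateral site only if that site was a hole.

By (3.3), flipping an empty site gives a state of squared norm $\frac12$. In this state $W$ has the mean value $\frac12(-1+q/2)$ if $p=1$, and $\frac12(1+q)$ if $p=2$. The second term of (3.5) gives $-\frac18$ for $(p,q)=(1,1)$. Thus an empty site contributes $-\frac14$ for $(1,0)$ and $(1,1)$, and $\frac14(1+q)$ for $(2,q)$.

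These values equal $\frac14(3p+q-5)$, plus $\frac14$ for a corner. Both $p$ and $q$ sum to $2S^z$ over the empty sites. Hence (3.5) equals $\frac14G_3+\frac{13}4S^z+\text{const}$, up to a member of $\mathcal I_2$.

After stage 3 the terms of all $Y_m$ conserve $G_0,\dots,G_3$. Two different stripe configurations differ on infinitely many sites, so the off-diagonal parts of these terms belong to $\mathcal I_3$. We arrive at

$$E+I+R,\qquad I=\sum_{j=0}^3x^{j+1}I_j,\tag{3.6}$$

$$E=\text{const}+(\mu-h)S^z+\sum_{j=0}^3c_jx^jG_j+\sum_d\phi_d.\tag{3.7}$$

Here $\mu=1+\frac12x^2+\frac{13}4x^3$, and $R$ is the remainder. The terms $\phi_d=O(x^4)$ are diagonal, have finite range, and are mapped into each other by the symmetries.

## IV. The repulsion between walls

Consider stripes that lie along the levels, and write their spacings as $2+\tau_i$ with $\tau_i\in\{0,1\}$. The sum of $\phi_d$ along one lattice row has an expansion of finite range,

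$$\sum_iJ_0+\sum_{S\ne\emptyset}J(S)\prod_{i\in S}\tau_i.\tag{4.1}$$

The coefficient $J(S)$ is the alternating sum of the energies of the configurations whose walls form a subset of $S$. Consecutive elements $i<i'$ of $S$ enclose a *gap* $i'-i-1$. We shall show that, if $|S|\ge2$ and $g$ is the smallest gap of $S$,

$$J(S)=\delta_{|S|,2}\,w_g\,x^{2g+4}+O(x^{2g+5}).\tag{4.2}$$

Subsections A–D establish this for the diagonal energy after stage 1. Subsection E shows that the later stages do not affect it.

### A. Clusters of vertices

Split $W$ and $F$ into *bond operators*. These are the components $T^zT^z$ and $T^\pm T^\mp$ on a bond, and the same with one $T$ replaced by the triplet-creating or triplet-destroying part of $D$. Each changes $G_0$ by a definite amount. By (3.2), $K_m$ is therefore a combination of nested commutators of $m$ bond operators.

Such a commutator vanishes if its factors fall into two mutually commuting groups. For $m\ge3$, expand the other commutators into products, and call each product a *vertex* of order $m$. Its bonds form a connected graph.

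The vertices of order 2 are the individual potentials, directed hops and directed leaps in (3.4), with the factor $n_{d+{\bf a}}-n_{d-{\bf a}}$ kept intact. Each contains two flips. A potential flips its center twice.

Stage 1 in turn produces nested commutators of vertices, each resolved according to its change of $G_1$. The energy of a configuration $\sigma$ is thus a sum over *clusters* (multisets) of vertices $v$. If their orders are $m_v$, the cluster is of order

$$x^{1+\Omega},\qquad\Omega=\sum_v(m_v-1).\tag{4.3}$$

It contributes only if its vertices, applied in some sequence, lead from $\sigma$ back to $\sigma$. We fix such a sequence. Every site is then flipped an even number of times.

A vertex *changes* a level if it alters an occupation number there. It *crosses* a level if it has sites on both sides. It *transports* across a level if, leaving that level unchanged, it alters the number of particles below it.

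Let $i<i'$ enclose the gap $g$. Place the $g+1$ stripes between these two spacings on the levels $0,2,\dots,2g$. We call the $2g+3$ levels $-1,\dots,2g+1$ the *strip*.

Suppose that some level of the strip is neither changed nor crossed. Its occupation numbers are then constants, and the resolved vertices on its two sides commute. So the cluster either vanishes or lies on one side. In the latter case it is independent of $\tau_i$ or of $\tau_{i'}$ and drops out of $J(S)$. Hence we need only consider clusters in which *every level of the strip is changed or crossed*.

### B. A lower bound on the order

We claim that all these clusters satisfy

$$\Omega\ge2g+3.\tag{4.4}$$

Every odd level of the strip carries at least two flips, since a level that always consists of singlets can be neither changed nor crossed. Call a stripe of the strip *frozen* if it carries no flip. Each frozen stripe must be crossed.

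Let $v$ contain $f_v$ flips and cross $u_v$ frozen stripes. The number $f_v$ is even, and each crossing needs two bonds. Therefore

$$m_v-1=\tfrac12f_v+u_v-1+\tfrac12y_v,\qquad y_v=(m_v-2u_v)+(m_v-f_v)\in\{0,2,4,\dots\}.\tag{4.5}$$

Call $v$ a *transit* if $y_v=0$. A transit is a path through consecutive frozen stripes in which each bond flips its end on an odd level. It moves a particle from one end of the path to the other, so a second vertex must cross each of these stripes.

Define a *run* as a maximal sequence of $r$ consecutive frozen stripes, each crossed by at least two transits. The bonds of the transits on these stripes put at least $4r$ flips on the $r+1$ adjacent odd levels.

These levels carry a further flip. Indeed, either a transit extends beyond the run, or the particle moved by the earliest transit was first brought there by another vertex. By parity there are at least $4r+2$ flips. Half this number accounts for all $2r+1$ levels of the run.

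A frozen stripe outside the runs is crossed by a vertex with $y_v\ge2$, and is accounted for by the term $u_v$ in (4.5). Every other level of the strip is accounted for by its own two flips. Summing (4.5) proves (4.4).

### C. Clusters of lowest order

If $\Omega=2g+3$, all these estimates are sharp. This has four consequences.

(a) There are no flips outside the strip. Outside the runs, each level that is not frozen has exactly two flips.

(b) All transits are leaps. The two additional flips of a run bring in one particle and later remove it, and in between it moves horizontally. Hence *each level has at most one flipped site*.

(c) If one vertex flips an odd level twice, these are the only flips of that level. That vertex must then cross the level itself, and no other vertex can cross an adjacent frozen stripe.

(d) A vertex of order $\ge3$ has $y_v=2$. It crosses a frozen stripe and has at most two *spare* bonds besides the $2u_v$ needed for crossing. If it has two, all its bonds are flips.

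A *lower cascade* of length $\lambda\ge0$ is a sequence of hops $o_t\to z_t$, $t=1,\dots,\lambda$, with

$$z_1\text{ on level }-1,\qquad o_t=z_t+{\bf e}_2,\qquad z_{t+1}=o_t+{\bf e}_1.\tag{4.6}$$

Each vacancy $o_t$ makes $p=1$ at $z_{t+1}$ and so enables the next hop. An *upper cascade* is the same sequence rotated by $180^\circ$ and started on level $2g+1$.

We show by induction along the sequence of vertices that *the only changes are the hops of one lower and one upper cascade, on disjoint levels, and reversals of these hops*. As long as this holds, the levels adjacent to frozen stripes are empty. Let $v$ be the next vertex.

**The vertex $v$ cannot have order $\ge3$.** Such a vertex must flip each level adjacent to a frozen stripe that it crosses. If it does so only once, it creates a particle there. This must be balanced by removing a particle through a spare bond that touches no frozen stripe.

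Moreover, $v$ transports across any frozen stripe that it crosses with only two bonds. These bonds must act on the stripe through $T^+$ and $T^-$, since two factors $T^z$ would split $v$ into commuting groups. There are now two cases.

*Suppose $v$ transports across no frozen stripe.* Then each crossed frozen stripe takes a spare bond. The level below the lowest of them requires another one, for a removal or, by (c), for a crossing. So $u_v=1$, and $v$ consists of four flips. Two of the three bonds on the stripe flip the same level, and by (c) the fourth bond crosses that level. This puts three flips on one side of the stripe. Hence $v$ does transport, a contradiction.

*Suppose $v$ transports across a frozen stripe.* Another vertex must cross this stripe too. By (c), $v$ flips each adjacent level once, creating two particles, so both spare bonds are removals. A second crossed frozen stripe would force a third creation, so $u_v=1$.

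Both removals lie on the same side, say below. By connectedness and (b), they occur at a site $o$ of the next stripe and at a lateral neighbor of $o$ on the level below it. The latter particle must be some $z_t$. But then $o_t$ is a vacancy on the level of $o$, and this level has two flipped sites, contrary to (b).

**A vertex of order 2 preserves the claim.** Potentials change nothing. For hops and leaps it suffices, by symmetry, to consider the lower cascade.

- A leap with odd center has center $z_t$ and flips $z_t-{\bf e}_2$. This site is outside the strip or differs from $o_{t-1}$, which is excluded by (a) or (b).
- A leap with even center moves $z_t$ to $z_t\pm2{\bf e}_1$. The minus sign is excluded in the same way. With the plus sign, both axial neighbors of $o_t$ stay singlets forever by (a) and (b), so $o_t$ could never be refilled.
- A hop with even center needs an occupied axial neighbor $z_t$. By (a) and (b) it can only be $z_{t+1}\to o_t$. This uses up the flips of the level of $z_{t+1}$ and leaves an excess particle below it, which could never return.
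- A hop from an occupied odd center $z_t$ must go to $o_t$. This is a reversal.
- A hop onto an empty odd center $d$ needs a level not used by the cascades, and an empty axial neighbor. Hence $d=o_\lambda+{\bf e}_1$, or $\lambda=0$ and $d$ is on level $-1$. By (a) and (b) the particle comes from $d+{\bf e}_2$, on an unused level. This extends the cascade.

The induction is complete. No vertex crosses a frozen stripe, so there are no frozen stripes. The two cascades therefore have lengths $\lambda$ and $g+1-\lambda$, and each hop is made once and reversed once. The only level left is $2\lambda-1$. Its two flips come from a single potential.

### D. The energy of two cascades

To evaluate such a cluster, switch off all other vertices. Then $\sigma$ is the only hard-core configuration that can be reached. Its energy after stage 1 is thus an ordinary nondegenerate perturbed eigenvalue.

Without the potential the two cascades are independent. To first order in the potential, with center $d$, the term that involves all the hops is contained in

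$$\tfrac12x^2\,\langle1-n_{d-{\bf e}_1}\rangle\,\langle1-n_{d+{\bf e}_1}\rangle.\tag{4.7}$$

For $\lambda=0$ the first average is $\tau_i$. For $\lambda\ge1$ we need $d-{\bf e}_1=o_\lambda$, and the first hop is possible only if $\tau_i=1$.

The first hop creates one pair of adjacent particles, and each later hop creates two more. After $t$ hops the energy is $(2t-1)x/2$. To leading order, therefore,

$$\langle1-n_{o_\lambda}\rangle=\tau_i\prod_{t=1}^\lambda\left(\frac{x^2/4}{(2t-1)x/2}\right)^2=\tau_i\,\pi_\lambda\,x^{2\lambda}.\tag{4.8}$$

For each $\lambda$ there is one such cluster per lattice row. Summing over $\lambda$ gives $w_gx^{2g+4}\tau_i\tau_{i'}$. This does not depend on any other spacing, so it contributes to $J(S)$ only if $|S|=2$, as stated in (4.2).

### E. The last two stages

Let $\sigma$ be a stripe configuration with all gaps $\ge g$, on a large periodic lattice. Consider a local rearrangement into another hard-core configuration with the same number of particles.

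The walls cut the lattice into blocks, each with at least $g+1$ stripes and one more empty level than stripes. Some block gains particles, and gains at least as many as it loses. Inserting $\nu>0$ particles on an empty level forces at least $\nu+1$ removals from each adjacent stripe.

If one empty level of this block received nothing, the others could be paired one-to-one with adjacent stripes, and the losses would exceed the gains. So every empty level receives a particle, and at least $2g+2$ particles are removed.

Since $\Omega$ is at least half the number of flips, the matrix element for the rearrangement is $O(x^{2g+3})$. By Sec. III C it is also $O(x^4)$. The Hamiltonian after stage 1 therefore satisfies

$$\tilde{\mathcal H}\sigma=\varepsilon\sigma+\chi,\qquad\chi\perp\sigma,\qquad\chi=O(x^{g+4}).\tag{4.9}$$

In stages $j=2,3$, the generators (3.2) with $j+m<g+4$ thus annihilate $\sigma$. The other generators of stage 2 are $O(x^{g+2})$. They preserve the bound on $\chi$, because $\tilde{\mathcal H}-\varepsilon=O(x^2)$ on hard-core states with this particle number.

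The two stages together therefore move $\sigma$ by $O(x^{g+1})$. The final energy is the eigenvalue of $\tilde{\mathcal H}$ for a vector $\psi=\sigma+O(x^{g+1})$, and it equals

$$\varepsilon+\frac{\langle\psi|\chi\rangle}{\langle\psi|\sigma\rangle}=\varepsilon+O(x^{2g+5}).$$

This proves (4.2).

## V. Magnetic order at $M=M_k$

Put $L=2k+3$ and $\gamma=x^{2k+3}$. The *crystals* are the $2L$ stripe configurations in which every gap equals $k$. They form one orbit of the symmetry group. Let $Q_d$ be the square of side $4L+1$ centered at $d$. Call $d$ *bad* if the configuration agrees with no crystal on $Q_d$, and let $G_4$ count the bad sites.

### A. The diagonal energy

The length of a row is twice its number of stripes plus its number of walls. Up to a multiple of the length, the linear terms in (3.7) and (4.1) therefore give each wall the energy $-\frac12(h_*-h)$, where $h_*=\mu+O(x^4)$. Write

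$$h=h_*-\theta\,L\,w_{k-1}x^{2k+2}.\tag{5.1}$$

Attribute each $J(S)$ with $|S|\ge2$ to the first shortest gap of the configuration between the outer walls of $S$. A gap $g$ and one wall together occupy $2g+3$ sites. After subtracting another multiple of the length, (4.2) gives them the energy

$$\theta\,(g-k)\,w_{k-1}x^{2k+2}+w_gx^{2g+4}\bigl[1+O(x)\bigr].\tag{5.2}$$

The second term depends only on a bounded neighborhood. For $g\ge k$ we use only that it is $O(x^{2k+4})$. Its deviations from the crystal value can be charged to a nearby gap different from $k$.

Choose $C_0$ large and let

$$C_0x\le\theta\le1-C_0x.\tag{5.3}$$

Then each gap $g\ne k$ costs at least $c\gamma|g-k|$ relative to the crystal. For $g>k$ this follows from the lower bound on $\theta$, and for $g=k-1$ from the upper bound. For $g<k-1$ the positive term $w_gx^{2g+4}$ dominates.

Now take an arbitrary configuration in a box $\Lambda$. Delete the sites within a large fixed distance of a defect. This cuts the rows into segments along which the configuration is locally a stripe configuration.

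On such a segment $\phi_d$ depends only on the occupation numbers in the row, since the reflection in that row exchanges the two stripe directions. So (5.2) applies to each segment. Each deleted site and each segment end causes an error $O(x^4)$, which is dominated by the defect energies in (3.7). With $e_k$ the value of $E$ per site in a crystal, we obtain

$$E\ge e_k|\Lambda|+c\,\mathcal D-O(|\partial\Lambda|),\qquad\mathcal D=\sum_{j=0}^3x^jG_j+\gamma G_4.\tag{5.4}$$

If $\eta$ is a finite modification of a crystal, we can apply (5.4) to a periodic array of copies of the modification. This bounds its excitation energy:

$$\delta E(\eta)\ge c\,\mathcal D(\eta).\tag{5.5}$$

### B. Removing the remainder

A truncated expansion fixes the magnetization only approximately. To obtain an exact plateau we remove $R$ by a convergent iteration.

An *atom* is an operator $|\eta'\rangle\langle\eta|$, where $\eta$ and $\eta'$ are patterns with equal $S^z$ on a finite connected set $X$. We require $X$ to contain a square $Q_d$, and also all sites within distance $\rho$ of any site where $\eta\ne\eta'$. The constant $\rho$ exceeds the range of $E$ and the size of $Q_d$. Every interaction is a sum of atoms, and the product of two overlapping atoms is an atom or zero.

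For a symmetric sum $V$ of atoms with coefficients $\xi$, define

$$\|V\|_\kappa=\sum_{X\ni0}\frac{|\xi|}{|X|}e^{\kappa|X|},\qquad\|V\|'_\kappa=\sum_{X\ni0}|\xi|\,e^{\kappa|X|}.\tag{5.6}$$

The first norm is the sum of $|\xi|e^{\kappa|X|}$ per lattice site. We have $\|V\|'_{\kappa-\delta}\le\|V\|_\kappa/\delta$. Counting overlaps gives $\|[A,V]\|'_{\kappa-\delta}\le\frac4{e\delta}\|A\|'_\kappa\|V\|'_\kappa$, and hence

$$\frac1{m!}\|\mathrm{ad}_A^mV\|'_{\kappa-\delta}\le\left(\frac{4\|A\|'_\kappa}\delta\right)^m\|V\|'_\kappa.\tag{5.7}$$

So the series for the finitely many conjugations of Sec. III converge for small $x$, and $\|R\|'_3=O(x^{6k+10})=O(x\gamma^3)$.

Call a pattern *regular* if it is part of a crystal. An atom is *creating* if only $\eta$ is regular, *annihilating* if only $\eta'$ is regular, and *inert* if neither is. The atoms of $I$ can be chosen inert.

If both patterns are regular, they agree on a full square. The atom is then the projector $P_{X,\sigma}$ onto one crystal $\sigma$. *A symmetric sum $P$ of such projectors equals a constant plus inert atoms, whose norm $\|\cdot\|_\kappa$ is at most $C\|P\|'_\kappa$.*

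To see this, take $y\in X$ and $d\in y+[0,2L)^2$. Enlarge $X$ and $Q_d$, one site at a time, to a common connected set of at most $|X|+C$ sites. Each step changes the projector by three inert atoms. So $P_{X,\sigma}$ may be replaced by the average of $P_{Q_d,\sigma}$ over these $y$ and $d$.

The total coefficient of $P_{Q_d,\sigma}$ is then the value of $P$ per site in $\sigma$, because the average covers a full period. By symmetry this value is the same for all crystals. Finally, $1-\sum_\sigma P_{Q_d,\sigma}$ is a sum of inert atoms. Symmetrizing the result proves the statement.

Up to a constant, the Hamiltonian now reads

$$E+I+Z+V+V^\dagger,\tag{5.8}$$

with $Z$ inert and $V$ creating. We conjugate with $e^{A-A^\dagger}$, where $A$ is creating. The creating terms of first order cancel if

$$[E,A]+\bigl((I+Z)A\bigr)_{\rm cr}=V.\tag{5.9}$$

The subscript selects the creating products of overlapping atoms. No other product arising from $[A-A^\dagger,I+Z]$ is creating.

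An atom of $A$ turns a crystal into a finite modification $\eta$, and $[E,\cdot]$ multiplies it by $\delta E(\eta)$. A product in (5.9) is creating only if the initial pattern of its left factor agrees with $\eta$. An atom of $I_j$ must then contain a defect of $\eta$ of type $\le j$, and an atom of $Z$ must contain a bad site of $\eta$.

By (5.5), the second term of (5.9) is therefore smaller than the first, in the norm $\|\cdot\|_\kappa$, by a factor of at most

$$\sup_\eta\frac{C\sum_jx^{j+1}(G_0+\dots+G_j)+\|Z\|'_\kappa G_4}{c\,\mathcal D}\le C\left(x+\frac{\|Z\|'_\kappa}\gamma\right).\tag{5.10}$$

If this is below $\frac12$, a Neumann series solves (5.9) with $\|A\|_\kappa\le C\|V\|_\kappa/\gamma$.

The remaining first-order terms are inert. We bound the higher terms by (5.7), restore the form (5.8), and repeat. In step $\nu=0,1,\dots$ use $\kappa_\nu=1+2^{-\nu}$, and put $v_\nu=\|V\|_{\kappa_\nu}$ and $\zeta_\nu=\|Z\|'_{\kappa_\nu}$. Each step loses only a fixed power of $\kappa_\nu-\kappa_{\nu+1}$, so

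$$v_{\nu+1}\le C^{\nu+1}v_\nu^2/\gamma^2,\qquad\zeta_{\nu+1}\le\zeta_\nu+C^{\nu+1}v_\nu/\gamma.\tag{5.11}$$

Initially $v_0,\zeta_0=O(x\gamma^3)$. The numbers $\epsilon_\nu=C^{\nu+2}v_\nu/\gamma^2$ obey $\epsilon_{\nu+1}\le\epsilon_\nu^2$, with $\epsilon_0=O(x\gamma)$. Thus $v_\nu\to0$ faster than exponentially and $\zeta_\nu=O(\gamma^2)$. The conditions for using (5.7) and (5.10) hold at every step.

The norms $\|\cdot\|'_1$ of all generators, including those of Sec. III, sum to $O(x)$. The total transformation is therefore a time evolution of duration $O(x)$ under an exponentially decaying interaction. It respects the lattice symmetries, conserves the magnetization per site, and moves each one-site operator by $O(x)$. It turns $\mathcal H$ into $E+I+Z+\text{const}$, with $Z$ inert.

### C. Ground states and critical fields

The Hermitian part of an atom is bounded by half the sum of the projectors onto its two patterns. Hence

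$$\pm I\le Cx\,\mathcal D,\qquad\pm Z\le C\gamma^2G_4.\tag{5.12}$$

Both operators annihilate the crystals. By (5.4), the energy per site of any periodic state exceeds that of the crystals by at least $c/2$ times its mean value of $\mathcal D$ per site.

The ground states thus have no bad sites and are mixtures of crystals. Transforming back shows that $M=M_k$ exactly, throughout the interval (5.3). This proves (i), and it gives the order stated in (iii) on that interval.

It remains to bound the plateau from outside. On the whole plateau the energy per site is linear in $h$ and equals $e_k(h)+O(x\gamma^3)$. Use the stripe configurations with constant gap $k+1$ or $k-1$ as trial states in (3.6). By (5.2), the first has a lower energy for $\theta<-C_0x$, and the second for $\theta>1+C_0x$.

The edges of the plateau therefore lie at $\theta=O(x)$ and $\theta=1+O(x)$. Inserting this into (5.1), with $B=\alpha h$, proves (ii) and completes (iii). ∎

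## VI. Discussion and perspectives

The first three members of the sequence are:

| $M$ | $M/M_S$ | Stripe spacings | Leading term of $B_U-B_L$ |
|---|---|---|---|
| $1/5$ | $2/5$ | $2,3$ | $\frac54\,\alpha^{-3}$ |
| $3/14$ | $3/7$ | $2,2,3$ | $\frac{77}{288}\,\alpha^{-5}$ |
| $2/9$ | $4/9$ | $2,2,2,3$ | $\frac{13}{800}\,\alpha^{-7}$ |

For every $K$, the first $K$ plateaus are all present when $\alpha>\max_{k\le K}\alpha_k$. The number of plateaus between the magnetizations $1/6$ and $1/4$ studied in Ref. [4] is therefore unbounded as $\alpha\to\infty$.

The mechanism is quantum mechanical. A triplet next to a wall can hop into the wall, and the vacancy it leaves releases a triplet in the next stripe. When cascades from two walls meet, the singlet between them loses its second-order energy gain, so the walls repel. This process involves at least three triplets and is absent from two-body approximations such as the fourth-order one in Ref. [7].

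An infinite series of plateaus is known in the orthogonal-dimer chain [17]. It rests on locally conserved dimer spins, which the two-dimensional model does not have.

The theorem has limits. The thresholds $\alpha_k$ are not computed and may grow with $k$. We make no claim about the coupling $\alpha\approx1.6$ of SrCu$_2$(BO$_3$)$_2$, or about infinitely many plateaus at one fixed $\alpha$. The sector $M=1/8$ lies outside the range treated here. Narrower plateaus may also exist between $M_k$ and $M_{k+1}$. Deciding this requires the leading interaction among three walls, which (4.2) only bounds.

## References

1. B. S. Shastry and B. Sutherland, Physica B+C **108**, 1069 (1981).
2. H. Kageyama et al., Phys. Rev. Lett. **82**, 3168 (1999).
3. Y. H. Matsuda et al., Phys. Rev. Lett. **111**, 137204 (2013); arXiv:1308.4151.
4. A. Fledderjohann and K.-H. Mütter, *Magnetic order in the Shastry-Sutherland model*, arXiv:cond-mat/0202195.
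5. T. Momoi and K. Totsuka, Phys. Rev. B **62**, 15067 (2000).
6. S. Miyahara and K. Ueda, Phys. Rev. B **61**, 3417 (2000).
7. Y. Fukumoto, arXiv:cond-mat/0012396; Y. Fukumoto and A. Oguchi, J. Phys. Soc. Jpn. **69**, 1286 (2000).
8. J. Dorier, K. P. Schmidt, and F. Mila, Phys. Rev. Lett. **101**, 250402 (2008).
9. P. Corboz and F. Mila, Phys. Rev. Lett. **112**, 147203 (2014).
10. T. Verkholyak, J. Strečka, F. Mila, and K. P. Schmidt, Phys. Rev. B **90**, 134413 (2014).
11. M. Jaime et al., Proc. Natl. Acad. Sci. USA **109**, 12404 (2012).
12. J. Lou, T. Suzuki, K. Harada, and N. Kawashima, arXiv:1212.1999.
13. N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
14. M. E. Fisher and W. Selke, Phys. Rev. Lett. **44**, 1502 (1980); M. E. Fisher and A. M. Szpilka, Phys. Rev. B **36**, 644 (1987).
15. A. B. Harris, C. Micheletti, and J. M. Yeomans, Phys. Rev. Lett. **74**, 3045 (1995).
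16. S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); W. De Roeck and M. Schütz, arXiv:1512.07612; W. De Roeck, V. Khemani, Y. Li, N. O'Dea, and T. Rakovszky, arXiv:2411.02384.
17. J. Schulenburg and J. Richter, Phys. Rev. B **65**, 054420 (2002).
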